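\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\nb}{\bar n}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the non-vanishing of geodesic periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

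\begin{document}

\begin{abstract}
We give a short proof of the theorem of Constantinescu and Nordentoft that
almost all closed geodesic periods of a cusp form are non-zero and of square
root size. The proof applies to every Fuchsian group of finite covolume, and
it lowers their bound for the number of vanishing periods of length at most
$X$ from $e^X/X^{5/4}$ to $e^X(\log X)^2/X^{3/2}$. It rests on exponential
mixing of the geodesic flow and uses no central limit theorem.
\end{abstract}
\maketitle

\section{Introduction}

A narrow ideal class of a real quadratic field determines a closed geodesic on
$\PSL_2(\Z)\backslash\HH$. By Waldspurger's formula, the integrals of a
Hecke--Maa{\ss} cusp form $f$ over these geodesics govern the central values
$L(f\otimes\theta_\chi,1/2)$, where $\chi$ runs through the class group
characters. This led Michel to ask whether one of the integrals must be
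non-zero when the class group is large, see \cite[Question 1.1]{CN}.

Constantinescu and Nordentoft \cite{CN} settled an averaged form of the
question. Their proof starts from the central limit theorems for additive
twists of $L$-functions \cite{DN}, \cite{No}. These are carried over to closed
geodesics by a formula comparing the two kinds of periods and by counting
edges in a bipartite graph. The degrees in the graph are bounded using
equidistribution of sparse sets of closed geodesics, in particular \cite{AE}.
The purpose of this paper is to give a direct proof that needs none of these
ingredients.

\subsection{Main results}
For a Fuchsian group $\Gamma\leq\PSL_2(\R)$ of finite covolume, let
$C_\Gamma(X)$ be the set of primitive oriented closed geodesics $\CC$ on
$\Gamma\backslash\HH$ with length $\ell(\CC)\leq X$. The prime geodesic
theorem \cite[Ch.\ 10]{Iw} states that
\begin{equation}\label{eq:PGT}
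|C_\Gamma(X)|\sim e^X/X,\qquad X\to\infty.
\end{equation}
The following sharpens \cite[Thm.\ 1.3]{CN}, where the bound is $e^X/X^{5/4}$.

\begin{theorem}\label{thm:modular}
Let $\Gamma=\PSL_2(\Z)$ and let $f\neq0$ be a Maa{\ss} cusp form of weight $0$
for $\Gamma$. For $X\geq2$ we have
\[
\Bigl|\Bigl\{\CC\in C_\Gamma(X):\int_\CC f(z)\tfrac{|dz|}{\Im z}=0\Bigr\}\Bigr|
\ll_f\frac{e^X(\log X)^2}{X^{3/2}}.
\]
\end{theorem}

\subsubsection{General Fuchsian groups}
Theorem \ref{thm:modular} is a special case of \eqref{eq:small} below, with
$R=0$. We write $\PP_f(\CC)$ for the integral over $\CC$ of the lift of $f$ to
the unit tangent bundle, see Section \ref{sec:background}. If $\Gamma$ is
cocompact, a Maa{\ss} cusp form of weight $0$ means a non-constant
eigenfunction of the Laplacian.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Fuchsian group of finite covolume. Suppose that $f\neq0$ and
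that either
\begin{itemize}
\item $f$ is a Maa{\ss} cusp form of weight $0$ for $\Gamma$, or
\item $y^{-k/2}f$ is a holomorphic cusp form for $\Gamma$ of even weight
$k\geq2$.
\end{itemize}
Then for $X\geq2$, with implied constants depending only on $\Gamma$ and $f$,
\begin{align}
|\{\CC\in C_\Gamma(X):|\PP_f(\CC)|\leq R\}|
&\ll\frac{e^X}{X}\cdot\frac{R+(\log X)^2}{\sqrt X}&&(R\geq0),\label{eq:small}\\
|\{\CC\in C_\Gamma(X):|\PP_f(\CC)|\geq R\sqrt X\}|
&\ll\frac{e^X}{X}\Bigl(\frac1{R^4}+\frac1X\Bigr)&&(R>0).\label{eq:large}
\end{align}
In particular, if $h(X)\to\infty$, then the proportion of $\CC\in C_\Gamma(X)$
satisfying
\[
h(X)^{-1}\leq|\PP_f(\CC)|/\sqrt X\leq h(X)
\]
tends to $1$ as $X\to\infty$.
\end{theorem}

The last assertion contains \cite[Thm.\ 1.5]{CN}, where $\Gamma$ has a cusp
and Maa{\ss} forms are Hecke eigenforms of level $1$. The bound
\eqref{eq:small} also contains \cite[Thm.\ 5.1]{CN}. Bettin, Drappeau and Lee
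\cite{BDL} recently proved the central limit theorem for additive twists for
all cofinite groups with a cusp, and they note that the method of \cite{CN}
then applies to Maa{\ss} forms on such groups.

For hyperbolic flows on compact spaces, limit theorems for periods were
obtained through symbolic dynamics by Lalley \cite{La} and Cantrell--Sharp
\cite{CS}. Dilsavor and Marshall Reber \cite{DM} used such theorems to show
that vanishing periods have density zero, unless the integrand is a
coboundary. See \cite{Hit} for related limit theorems in the presence of
cusps.

\begin{remark}
Our argument needs $f$ to be bounded. We do not treat the further results of
\cite{CN} on Eisenstein series and on weighted normal distribution.
\end{remark}

\subsection{Idea of proof}
Let $S_T(x)$ be the integral of $f$ over the geodesic segment of length $T$
that starts at a unit tangent vector $x$. We thicken each closed geodesic
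$\CC$ of length about $T$ to a tube of volume about $Te^{-T}$, on which
$S_T=\PP_f(\CC)+O(1)$. Over a compact set the tubes overlap boundedly. So it
is enough to bound the \emph{volume} of the set where $S_T$ is small or large.
A fourth moment estimate handles the large values. It also disposes of the
geodesics that spend most of their time in the cusps.

For the small values, suppose $f$ is real and put $\varphi(s)=\arctan(s/R)$.
Mixing and the mean value theorem give
\[
\E[S_T\,\varphi(S_T)]\approx\sigma^2T\,\E[\varphi'(S_T)]
\]
for a constant $\sigma^2>0$. The left side is $O(\sqrt T)$, and
$\varphi'\geq1/(2R)$ on $[-R,R]$. Hence the set $|S_T|\leq R$ has volume
$O(R/\sqrt T)$.

The individual devices are known. Counting closed orbits by the volume of flow
boxes goes back to Margulis \cite{Ma} and Bowen \cite{Bo}. The last step
adapts Stein's proof of his concentration inequality, see Ho--Chen \cite{HC}
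and, for locally dependent variables, Chen--Shao \cite{ChS}. Stein's method
was developed for dynamical systems in \cite{HLS}. Lemma \ref{lem:mixing} is a
form of directional exponential mixing, for which see \cite[App.\ A]{MLLT} and
the work of Wang cited there. For limit theorems for integrals such as $S_T$,
see Le Jan \cite{LJ} and \cite{MLLT}, and for the constant $\sigma^2$ see
\cite{LRS}. We use none of these results. Beyond basic facts about Fuchsian
groups and cusp forms, we quote only \eqref{eq:PGT} and Theorem
\ref{thm:mixing}.

\subsection{Structure of the paper}
Section \ref{sec:background} fixes notation and shows that $\sigma^2>0$.
Section \ref{sec:orbit} bounds the volume of the sets where $S_T$ is small or
large. Section \ref{sec:tubes} passes from volumes to closed geodesics, and
Section \ref{sec:proof} concludes.

\section{Background}\label{sec:background}

\subsection{Fuchsian groups}
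Let $G=\PSL_2(\R)$ and let $M=\Gamma\backslash G$, the unit tangent bundle of
$\Gamma\backslash\HH$. We write $m$ for the Haar probability measure on $M$,
$\E$ for integration against $m$, and $\Cov(H,H'):=\E[HH']-\E[H]\E[H']$. Put
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
\nb(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix},
\]
so that
\begin{equation}\label{eq:commute}
\nb(v)\,n(u)\,a_t=a_t\,\nb(e^tv)\,n(e^{-t}u).
\end{equation}
The map $(r,v,u)\mapsto a_r\nb(v)n(u)$ is a diffeomorphism from $\R^3$ onto an
open subset of $G$. In these coordinates Haar measure is a constant multiple
of $dr\,dv\,du$.

Let $\BB$ be the algebra of smooth functions on $M$ that are bounded together
with all their derivatives along left-invariant vector fields. The geodesic
flow is $x\mapsto xa_t$, and for $F\in\BB$ we put
\[
F_t(x):=F(xa_t),\qquad S_TF:=\int_0^TF_t\,dt.
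\]
We identify primitive oriented closed geodesics with periodic orbits
$\CC\subset M$. Then $\ell(\CC)$ is the least period. We write $\mu_\CC$ for
the length measure on $\CC$, so that $\mu_\CC(F)=S_{\ell(\CC)}F(x)$ for any
$x\in\CC$. Implied constants may always depend on $\Gamma$ and $F$.

The spectral gap of the Laplacian on $\Gamma\backslash\HH$ has the following
classical consequence \cite{Mo}, \cite{Ra}.

\begin{theorem}[Moore, Ratner]\label{thm:mixing}
There exist $\eta>0$ and $N\geq1$, depending only on $\Gamma$, such that for
all $H,H'\in\BB$ and $t\geq0$,
\[
\Cov(H,H'_t)\ll e^{-\eta t}\|H\|_{C^N}\|H'\|_{C^N}.
\]
\end{theorem}

In particular, if $F\in\BB$ is real valued and $\E[F]=0$, then the integral
\[
\sigma^2(F):=\int_\R\E[FF_t]\,dt
\]
converges absolutely.

\subsection{Automorphic forms}
Let $f$ be as in Theorem \ref{thm:main}, of weight $k\geq0$. Write
$j(g,z)=cz+d$, where $(c,d)$ is the bottom row of $g$. The lift of $f$ to $M$
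and its periods are
\[
F(g):=\Bigl(\frac{j(g,i)}{|j(g,i)|}\Bigr)^{-k}f(gi),\qquad
\PP_f(\CC):=\mu_\CC(F).
\]
Cusp forms and their derivatives decay in the cusps, so $F\in\BB$. Also
$\E[F]=0$, since cusp forms are orthogonal to the constants. We need only one
other property of $F$.

\begin{lemma}\label{lem:variance}
At least one of $\sigma^2(\Re F)$ and $\sigma^2(\Im F)$ is positive.
\end{lemma}

\begin{proof}
The sum of the two numbers is $\int_\R\omega(t)\,dt$, where
$\omega(t):=\Re\E[F_t\overline F]$. The function $\omega$ is smooth and even,
$\omega(0)>0$, and $|\omega|\leq\omega(0)$. By Theorem \ref{thm:mixing}, both
$\omega$ and $\omega'$ decay exponentially.

Let $k=0$ and let $\lambda>0$ be the Laplace eigenvalue of $f$. The function
$gi\mapsto\Re\int_MF(xg)\overline{F(x)}\,dm(x)$ on $\HH$ is radial about $i$
and is an eigenfunction with the same eigenvalue. In polar coordinates this
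says $\omega''+\coth(t)\,\omega'+\lambda\omega=0$. Integration by parts gives
\[
\lambda\int_0^\infty\omega(t)\,dt=-\int_0^\infty\coth(t)\,\omega'(t)\,dt
=\omega(0)+\int_0^\infty\frac{\omega(0)-\omega(t)}{\sinh^2t}\,dt>0.
\]

Now let $k\geq2$ and $f_0=y^{-k/2}f$. For fixed $g\in G$, define a holomorphic
function $\psi$ on the unit disc by
$j(g,z)^{-k}f_0(gz)=(\frac{2i}{z+i})^k\psi(\frac{z-i}{z+i})$. With
$\kappa_\theta=\begin{psmallmatrix}\cos\theta&\sin\theta\\
-\sin\theta&\cos\theta\end{psmallmatrix}$, substituting $z=\kappa_\theta a_ti$
gives
\[
F(g\kappa_\theta a_t)
=e^{ik\theta}\cosh(t/2)^{-k}\,\psi\bigl(e^{2i\theta}\tanh(t/2)\bigr).
\]
By the mean value property, the average over $\theta$ of
$F(g\kappa_\theta a_t)\overline{F(g\kappa_\theta)}$ is
$\cosh(t/2)^{-k}|F(g)|^2$. Integrating over $M$, we find that
$\omega(t)=\omega(0)\cosh(t/2)^{-k}>0$.
\end{proof}

\section{Integrals over long geodesic segments}\label{sec:orbit}

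Throughout this section $F\in\BB$ is any real valued function with $\E[F]=0$,
and $T\geq2$.

\subsection{Separated time intervals}
Let $D_a$, $D_n$, $D_{\nb}$ be the derivatives along the three one-parameter
subgroups above. For a compact interval $J=[\alpha,\beta]$, possibly a point,
and $H\in\BB$, put
\[
\|H\|_J:=\|H\|_\infty+\|D_aH\|_\infty+e^{\alpha}\|D_nH\|_\infty
+e^{-\beta}\|D_{\nb}H\|_\infty.
\]
One should think of a function of moderate norm as depending only on the part
of the orbit with times in $J$. The norm is submultiplicative, and it does not
increase when $J$ is enlarged. By \eqref{eq:commute} we have
$\|H_t\|_{J+t}=\|H\|_J$, and hence
\begin{equation}\label{eq:Fnorm}
\|F_t\|_J\ll1\qquad\text{for }t\in J.
\end{equation}

\begin{lemma}\label{lem:mixing}
There is $\delta>0$ such that for all compact intervals $J,J'$ at distance
$L>0$ from each other and all $H,H'\in\BB$,
\[
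\Cov(H,H')\ll e^{-\delta L}\|H\|_J\|H'\|_{J'}.
\]
\end{lemma}

\begin{proof}
We may assume that both norms are $1$ and, after translating time, that $J$
ends at $0$ and $J'$ begins at $L$. Write $H'=Q_L$. Then $H$, $D_{\nb}H$, $Q$,
$D_aQ$ and $D_nQ$ are bounded by $1$.

Let $\varepsilon$ be small and let $g,g'\in G$ lie within $\varepsilon$ of the
identity. Then
\[
g^{-1}a_Lg'=e^{L/2}\begin{pmatrix}1+O(\varepsilon)&O(\varepsilon)\\
O(\varepsilon)&*\end{pmatrix}=\nb(v)\,a_{L+r}\,n(u)
\quad\text{with }r,u,v\ll\varepsilon.
\]
By the invariance of $m$,
\begin{align*}
\int_MH(xg)\,Q(xa_Lg')\,dm(x)
&=\int_MH(x\nb(-v))\,Q(xa_La_rn(u))\,dm(x)\\
&=\E[HH']+O(\varepsilon).
\end{align*}
Average over $g$ and $g'$ against a smooth bump function of mass $1$ at scale
$\varepsilon$. The left side becomes $\E[\tilde H\tilde Q_L]$, where the
smoothed functions $\tilde H,\tilde Q$ have the same means as $H,H'$ and have
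$C^N$-norms $O(\varepsilon^{-N})$. Theorem \ref{thm:mixing} now gives
$\Cov(H,H')\ll\varepsilon+\varepsilon^{-2N}e^{-\eta L}$. Take
$\delta=\eta/(2N+1)$ and $\varepsilon\asymp e^{-\delta L}$.
\end{proof}

\begin{corollary}\label{cor:fourth}
We have $\E[(S_TF)^4]\ll T^2$.
\end{corollary}

\begin{proof}
Let $t_1<t_2<t_3<t_4$. As $\E[F]=0$, we may split off either the first or the
last factor with Lemma \ref{lem:mixing} and \eqref{eq:Fnorm} to get
\[
\E[F_{t_1}F_{t_2}F_{t_3}F_{t_4}]\ll e^{-\delta\max(t_2-t_1,\,t_4-t_3)}.
\]
The integral of this bound over $t_1$ and $t_4$ is $O(1)$, while $t_2$ and
$t_3$ range over $[0,T]$.
\end{proof}

The next corollary says that the present is almost independent of the distant
past and the distant future taken together.

\begin{corollary}\label{cor:decouple}
Let $J=[\alpha,\beta]$ meet $[0,T]$, let $L>0$, and let $Z$ be the integral of
$F_s$ over $s\in[0,T]\setminus[\alpha-L,\beta+L]$. Let $\psi$ be a smooth
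function on $\R$ with $\psi,\psi',\dots,\psi^{(4)}\ll1$. Then for all
$H\in\BB$,
\[
\Cov(H,\psi(Z))\ll T^3e^{-\delta L}\|H\|_J.
\]
\end{corollary}

\begin{proof}
Write $Z=Z_-+Z_+$, according as $s$ lies in $J_-=[\alpha-L-T,\alpha-L]$ or in
$J_+=[\beta+L,\beta+L+T]$. For $\xi\in\R$, the functions $e_\pm=e^{i\xi Z_\pm}$
satisfy $\|e_\pm\|_{J_\pm}\ll T(1+|\xi|)$ by \eqref{eq:Fnorm}. Apply Lemma
\ref{lem:mixing} to the pair $e_-$, $He_+$ and then to the pair $H$, $e_+$.
This gives
\[
\E[He^{i\xi Z}]=\E[e_-]\,\E[H]\,\E[e_+]
+O\bigl(T^2(1+|\xi|)^2e^{-\delta L}\|H\|_J\bigr).
\]
Comparing with the case $H=1$, we see that the same error term bounds
$\Cov(H,e^{i\xi Z})$. Since $Z\ll T$, we may multiply $\psi$ by a smooth
cutoff to an interval of length $O(T)$ without changing $\psi(Z)$. Then
$\widehat\psi(\xi)\ll T(1+|\xi|)^{-4}$, and the claim follows by Fourier
inversion.
\end{proof}

\subsection{Small values}
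We come to the main estimate.

\begin{proposition}\label{prop:small}
Suppose that $\sigma^2(F)>0$. Then for all $R\geq0$,
\[
m\{|S_TF|\leq R\}\ll\frac{R+(\log T)^2}{\sqrt T}.
\]
\end{proposition}

\begin{proof}
Put $S=S_TF$ and $L=5\delta^{-1}\log T$. We may assume that $T$ is large and,
after increasing $R$, that $R\geq CL^2$ for a large constant $C$. Let
\[
\varphi(s)=\arctan(s/R),\qquad w(s)=\varphi'(s)=\frac R{R^2+s^2},\qquad
q=\E[w(S)].
\]
Since $|w'|\leq w/R$, we have
\begin{equation}\label{eq:slow}
w(s+O(L))=w(s)\bigl(1+O(L/R)\bigr).
\end{equation}

Fix $t\in[0,T]$. For $j=1,2$, let $Z_j$ be the integral of $F_s$ over those
$s\in[0,T]$ with $|s-t|>jL$. Put $Y=S-Z_1$. Both $Y$ and $S-Z_2$ are $O(L)$.
So the mean value theorem and \eqref{eq:slow} give, pointwise on $M$,
\[
F_t\,\varphi(S)=F_t\,\varphi(Z_1)+F_tY\,w(Z_2)+O\bigl(L^2w(S)/R\bigr).
\]
We take expectations and apply Corollary \ref{cor:decouple}. For the first
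term we use $H=F_t$ and $J=\{t\}$, and for the second we use $H=F_tY$ and
$J=[t-L,t+L]$. In both cases $\|H\|_J\ll T$, so both covariances are
$O(T^4e^{-\delta L})=O(1/T)$. Moreover $\E[F_t]=0$, and
$\E[w(Z_2)]=q(1+O(L/R))$ by \eqref{eq:slow}. Therefore
\[
\E[F_t\,\varphi(S)]=q\,\E[F_tY]+O\bigl(qL^2/R+1/T\bigr).
\]
Here $\E[F_tY]\ll1$ for all $t$, by Theorem \ref{thm:mixing}. For
$L\leq t\leq T-L$ it equals $\int_{-L}^L\E[FF_s]\,ds$, which tends to
$\sigma^2(F)$ as $T\to\infty$. Integrating over $t\in[0,T]$, we obtain
\[
\E[S\varphi(S)]=Tq\,\bigl(\sigma^2(F)+o(1)+O(1/C)\bigr)+O(1).
\]
For $C$ and $T$ large, the bracket is at least $\sigma^2(F)/2$. The left side
is at most $\frac\pi2\E|S|\ll\sqrt T$, by Corollary \ref{cor:fourth}. Hence
$q\ll1/\sqrt T$. Since $w$ is positive and $w\geq1/(2R)$ on $[-R,R]$, we
conclude that $m\{|S|\leq R\}\leq2Rq\ll R/\sqrt T$.
\end{proof}

\section{Tubes around closed geodesics}\label{sec:tubes}

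Let $T\geq2$ and let $I$ be any set of periodic orbits with
$T-1<\ell(\CC)\leq T$. We define the tubes
\[
\UU(\CC):=\{x\,\nb(v)\,n(u):x\in\CC,\ 0\leq v\leq e^{-T},\ 0\leq u\leq1\},
\qquad\UU(I):=\bigcup_{\CC\in I}\UU(\CC).
\]
Let $F\in\BB$ and let $y=x\nb(v)n(u)\in\UU(\CC)$. By \eqref{eq:commute} we
have $F_t(y)-F_t(x)\ll e^{t-T}+e^{-t}$ for $0\leq t\leq T$. Integrating over
$t$, we get
\begin{equation}\label{eq:shadow}
S_TF=\mu_\CC(F)+O(1)\qquad\text{on }\UU(\CC).
\end{equation}

\subsection{The volume of the tubes}

\begin{lemma}\label{lem:volume}
For every compact set $K\subset M$ we have
$\sum_{\CC\in I}\mu_\CC(K)\ll_Ke^T\,m(\UU(I))$.
\end{lemma}

\begin{proof}
Consider the map
\[
\bigcup_{\CC\in I}(\CC\cap K)\times[0,e^{-T}]\times[0,1]\longrightarrow\UU(I),
\qquad(x,v,u)\mapsto x\,\nb(v)\,n(u).
\]
Locally it carries $d\mu_\CC\,dv\,du$ to a fixed multiple of $m$. So it
suffices to show that its fibres have $O_K(1)$ elements.

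A point of the image can be written as $\Gamma g$, with $g$ in a compact
subset of $G$ that depends only on $K$. Let $(x,v,u)$ lie in its fibre, let
$\ell$ be the least period of $x$, and put $b=\nb(v)n(u)$. Since
$x=\Gamma gb^{-1}$ and $xa_\ell=x$, we have
\[
\gamma:=gb^{-1}a_{-\ell}\,bg^{-1}\in\Gamma.
\]
The element $\gamma$ determines $\ell$ through its trace. The centralizer of
$a_\ell$ in $G$ is $\{a_r:r\in\R\}$, so $\gamma$ also determines the coset
$\{a_rb:r\in\R\}$, and hence $v$, $u$ and $x$. On the other hand, by
\eqref{eq:commute},
\[
\gamma ga_T=gb^{-1}a_{T-\ell}\,\nb(e^Tv)\,n(e^{-T}u)
\]
lies in a compact set $\Omega\subset G$ that depends only on $K$. Thus if
$\gamma$ and $\gamma'$ come from the same fibre, then $\gamma'\gamma^{-1}$
belongs to the finite set $\Gamma\cap\Omega\Omega^{-1}$.
\end{proof}

\subsection{Controlling the cusps}
To count geodesics with Lemma \ref{lem:volume}, we show that most of them
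spend a positive proportion of their time in a fixed compact set.

\begin{proposition}\label{prop:count}
We have
\[
|I|\ll\frac{e^T}T\Bigl(m(\UU(I))+\frac1T\Bigr).
\]
\end{proposition}

\begin{proof}
No complete geodesic in $\HH$ lies inside a horoball. So removing small
disjoint horoball neighbourhoods of the cusps leaves a compact set
$K_0\subset M$ that meets every periodic orbit. Fix a smooth function
$\chi:M\to[0,1]$ with compact support $K$, such that $\chi(xa_t)=1$ for
$x\in K_0$ and $0\leq t\leq1$. Then $p:=\E[\chi]>0$, and
$\mu_\CC(K)\geq\mu_\CC(\chi)\geq1$ for all $\CC\in I$.

Let $I_0$ be the set of $\CC\in I$ with $\mu_\CC(\chi)\leq pT/2$. By
\eqref{eq:shadow} we have $S_T(\chi-p)\leq-pT/2+O(1)$ on $\UU(I_0)$. Corollary
\ref{cor:fourth} for the function $\chi-p$ therefore gives
$m(\UU(I_0))\ll T^{-2}$. Applying Lemma \ref{lem:volume} to $I_0$ and to $I$,
we obtain
\[
|I_0|\ll e^T/T^2\qquad\text{and}\qquad
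\tfrac12pT\,|I\setminus I_0|\ll e^T\,m(\UU(I)).\qedhere
\]
\end{proof}

\section{Non-vanishing of geodesic periods}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:modular} and \ref{thm:main}]
Let $F$ be the lift of $f$. By Lemma \ref{lem:variance} we may assume that
$\sigma^2(\Re F)>0$, after replacing $f$ by $if$ if necessary. Let
$2\leq T\leq X$, and consider the geodesics with $T-1<\ell(\CC)\leq T$.

First let $I$ consist of those with $|\PP_f(\CC)|\leq R$. By
\eqref{eq:shadow} we have $|S_T(\Re F)|\leq R+O(1)$ on $\UU(I)$. Propositions
\ref{prop:small} and \ref{prop:count} give
\[
|I|\ll\frac{e^T}{T^{3/2}}\bigl(R+(\log X)^2\bigr).
\]

Next let $I$ consist of those with $|\PP_f(\CC)|\geq R\sqrt X$. Then
$|S_TF|+O(1)\geq R\sqrt T$ on $\UU(I)$. Corollary \ref{cor:fourth} for $\Re F$
and $\Im F$ shows that $m(\UU(I))\ll R^{-4}$. By Proposition \ref{prop:count},
\[
|I|\ll\frac{e^T}T\Bigl(\frac1{R^4}+\frac1T\Bigr).
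\]

We sum these bounds over those $T=X,X-1,X-2,\dots$ that are at least $2$. This
covers all of $C_\Gamma(X)$ apart from $O(1)$ geodesics of length less than
$2$. Since $\sum_Te^TT^{-c}\ll_ce^XX^{-c}$, we obtain \eqref{eq:small} and
\eqref{eq:large}. Taking $R=0$ in \eqref{eq:small} proves Theorem
\ref{thm:modular}. For the last assertion of Theorem \ref{thm:main}, take
$R=\sqrt X/h(X)$ in \eqref{eq:small} and $R=h(X)$ in \eqref{eq:large}, and
compare with \eqref{eq:PGT}.
\end{proof}

\end{document}
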